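\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\title{A gap above the minimum canonical volume\\ of threefolds of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the canonical volume of a smooth complex projective threefold of general type is either $1/420$ or at least $1/390$. It exceeds $1/195$ if the threefold carries two independent holomorphic two-forms.
\end{abstract}

\section{Introduction}

The canonical volumes
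\[
\vol(X)=\limsup_{m\to\infty}\frac{6h^0(X,mK_X)}{m^3}
\]
of smooth projective threefolds of general type form a discrete set, by the boundedness theorems of Hacon--McKernan, Takayama and Tsuji. Its least element is now known. Chen--Chen proved the bound $1/1680$ in general \cite{CC15}, and the bound $1/420$ for $\chi(\OO_X)\le1$ \cite{CC10II}; see also \cite{Zhu09}. Chen--Jiang extended the latter to $\chi(\OO_X)\notin\{2,3\}$ \cite{CJ25}, and Bie--Du--Yu proved it for all threefolds \cite{BDY}. In \cite{BDYm} they also classified the canonical models of volume $1/420$. These are the hypersurfaces $X_{46}\subset\mathbb P(4,5,6,7,23)$ and two rigid threefolds with $\chi=2$, called Vega and Altair.

The two rigid examples show that threefolds with a holomorphic two-form reach the minimum. Any estimate for the next volume must therefore deal with them. We obtain such an estimate with no hypothesis on $X$.

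\begin{theorem}\label{main}
Every smooth complex projective threefold $X$ of general type satisfies
\[
\vol(X)=\frac1{420}\qquad\text{or}\qquad \vol(X)\ge\frac1{390}.
\]
Thus $\vol(X)\ge1/390$ unless the canonical model of $X$ is some $X_{46}$, Vega or Altair.
\end{theorem}

With two forms the bound is more than twice the minimum.

\begin{theorem}\label{two}
If moreover $h^{2,0}(X)\ge2$, then $\vol(X)\ge5/972>1/195$. If $h^{2,0}(X)\ge3$, then $\vol(X)\ge5/441>1/89$.
\end{theorem}

For comparison, \cite[Theorem 7.1]{BDY} gives $1/420$ for $\chi=3$, and \cite[Proposition 2.8]{CJ25} gives $1/224$ for $h^{2,0}\ge3$. We do not claim that our constants are optimal, and we do not determine the second smallest volume. It lies between $1/390$ and the volume $1/210$ of $X_{40}\subset\mathbb P(3,4,5,7,20)$ \cite{IF00}.

We build on the theory of visible primes in \cite{BDY}, and organize it through meromorphic connections along the foliation defined by a two-form. The projective curvature of such a connection generalizes the normalized polar square of \cite[Lemma 9.1]{BDY}. Its quadratic dependence on the form was used by Yu \cite[Proposition 3.5]{Yu}, and foliated projective structures are studied in \cite{DG}.

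Two forms span a plane field. If it is integrable, the curvature of the Bott connection gives a pencil of small degree. If it is not, the structure functions of the contact frame give either such a pencil or three eight-canonical sections. This proves Theorem \ref{two} without any enumeration of baskets.

With at most one form, sixteen baskets have volume strictly between $1/420$ and $1/390$. Fourteen are excluded by estimates for moving surfaces and for visible primes. For the fifteenth, Rankin--Cohen brackets \cite{Zag94} give an overdetermined system of differential equations. For the last, a vanishing theorem on the tangency curve of a pluricanonical divisor contradicts a weighted multiplicity at a point of index $23$.

\part{Common tools and numerical reduction}

\section{Models, pencils and intersection congruences}

Let $Y$ be a $\mathbb Q$-factorial terminal minimal model of $X$, with smooth locus $Y^\circ$, canonical morphism $g:Y\to Z$ and resolution $W$. Put
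\[
K=K_Y,\quad V=K^3,\quad R_m=H^0(Y,mK),\quad P_m=\dim R_m,\quad \deg D=K^2D/V.
\]
Divisorial sheaves on $Y$ are Cohen--Macaulay, so $H^1(Y^\circ,D)=H^1(Y,D)$ for every Weil divisor $D$. Some results quoted from \cite{BDY} occur in sections that assume $V<1/420$. The proofs of the quoted results do not use that assumption.

\subsection*{Moving surfaces}

\begin{proposition}\label{pencil}
Let $F$ be a general connected fibre of a pencil of Weil divisors on $Y$, and let $k$ be the canonical square of its minimal model. Suppose its image in $Y$ has degree at most $c$. Then $c(c+1)V\ge1$ or $c(c+1)^2V\ge k+\frac13$. Consequently:
\begin{enumerate}
\item $V\ge4/(3c(c+1)^2)$ if $c\ge1/3$;
\item $V\ge10/(3m(m+1)^2)$ whenever $P_m\ge3$ and $m\ge3$.
\end{enumerate}
\end{proposition}

\begin{proof}
After adding a fixed divisor, the pencil is pluricanonical. The first assertion then follows from \cite[Proposition 5.6 and Lemma 13.6]{BDY}, exactly as in \cite[Corollary 13.7]{BDY}, and it implies (1). A net mapping onto a surface has $k\ge3$ \cite[proof of Theorem 15.1]{BDY}. If a net maps onto a curve, (1) applies with $c=m/2$.
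\end{proof}

\subsection*{Riemann--Roch}

Let $Q=(b,r)$ run over the basket of $Y$. Put $I=\operatorname{lcm}(r)$, $v=IV$ and $\phi_Q(i)=\overline{bi}(r-\overline{bi})/2r$, where the bar is the residue modulo $r$. Plurigenera are computed from Reid's formula \cite{Reid}:
\begin{equation}\label{RR}
P_{m+1}-P_m=\tfrac12m^2V-2\chi(\OO_Y)+\sum_Q\phi_Q(m)\qquad(m\ge2).
\end{equation}
For a Weil divisor $T$ with local classes $i_QK$, the numbers $n=IK^2T$ and $M=IKT^2$ are integers. By \cite[(2.3)]{BDY},
\begin{equation}\label{cong}
n\equiv\sum_Q\frac Irb^2i_Q\pmod I,\qquad M\equiv-2I\sum_Q\phi_Q(i_Q)\pmod{2I}.
\end{equation}
Put $\Delta=n^2-vM$. The Hodge index theorem gives $\Delta\ge0$.

\begin{lemma}\label{lattice}
Remove from the basket some entries with pairwise coprime indices. If $e$ is the least common multiple of the remaining indices, then $I/e$ divides $\Delta$.
\end{lemma}

\begin{proof}
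Adding a multiple of $K$ to $T$ preserves $\Delta$. We may therefore assume $i_Q=0$ at the removed entries. Then $I/e$ divides $n$ and $M$.
\end{proof}

An assignment $(i_Q)$ is \emph{null} if it satisfies \eqref{cong} with $n=M=0$. Its \emph{mass} $\sum\phi_Q(i_Q)$ is then an integer.

\begin{proposition}[{\cite[Lemma 4.3 and (12.2)]{BDY}}]\label{cover}
Suppose $q(Y)=0$ and $\chi(\OO_Y)=2$. If a Weil divisor $D$ satisfies $K^2D=KD^2=0$, then $g_*D$ is torsion and Cartier in codimension two. Any class with these two properties and of prime order $p$ defines a canonical threefold $Z'\to Z$ of volume $pV$, with
\[
\chi(\OO_{Z'})=2p-\tfrac12(C_1+\dots+C_{p-1}),
\]
where the $C_j$ are masses of null assignments.
\end{proposition}

\subsection*{Marked curves}

Let $C\subset Y$ be an integral curve of geometric genus $g_C$. A point $x$ of its normalization has an inertia order $r_x$ in the local canonical cover. This order divides a basket index, and $\operatorname{lcm}(r_x)\,KC$ is an integer. If $C$ is a log canonical centre of an effective pair $(Y,B)$ near its generic point, then \cite[Lemma 10.2]{BDY}
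\begin{equation}\label{adj}
\epsilon(C):=2g_C-2+\sum_x(1-1/r_x)\le(K+B)C.
\end{equation}

\section{Connections along a two-form}

Let $\alpha\ne0$ be a holomorphic two-form on $W$. In a local canonical frame $\nu$ on $Y^\circ$, write $\alpha=\iota_\delta\nu$. A prime divisor $T=(t=0)$ is \emph{visible} if $\alpha|_T\ne0$, that is, if $t$ does not divide $\delta t$. Put
\[
\lambda(D)=\int_W c_1(D)\wedge\alpha\wedge\overline\alpha\Big/\int_W c_1(K)\wedge\alpha\wedge\overline\alpha .
\]
By \cite[Section 4]{BDY}, the denominator is positive. Visible primes have positive $\lambda$ and positive degree, invisible primes have $\lambda=0$, and divisors exceptional over $Y$ are invisible. Every nonzero rational $m$-canonical form $x$ satisfies
\begin{equation}\label{product}
\sum_T\lambda(T)\ord_Tx=m.
\end{equation}

A \emph{connection} assigns to each frame a meromorphic function $\varphi$ such that the derivation
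\[
\partial(f\nu^m)=(\delta f-m\varphi f)\nu^{m+1}
\]
is independent of the frame. It has \emph{residue} $\rho\in\C$ along a visible prime if $\varphi-\rho\,\delta t/t$ is regular at the generic point of that prime. For example, a section $a=f\nu^m$ defines the connection $\varphi=\delta f/(mf)$. Its poles lie on the visible primes of $a$, where the residues are positive.

\begin{lemma}[residue formula]\label{residue}
Suppose a connection has a constant residue $\rho_T$ along every visible prime, and arbitrary poles along invisible primes. Then $\sum\rho_T\lambda(T)=1$.
\end{lemma}

\begin{proof}
Consider the class
\[
\Bigl(c_1(K)-\sum\rho_Tc_1(T)\Bigr)\wedge\alpha\ \in\ H^1(Y^\circ,K)=H^1(W,K_W).
\]
The local forms $(\varphi-\sum\rho_T\delta t/t)\nu$ show that it dies in $H^1(Y,K+E)$ for some effective invisible $E$. The map $H^2(\OO_Y)\to H^2(\OO_E)$ kills $\overline\alpha$, by \cite[Lemma 8.8]{BDY}, whose proof treats one form at a time. So $\overline\alpha$ lifts to $H^2(Y,-E)$. By Serre duality it pairs to zero with our class.
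\end{proof}

\begin{lemma}[projective curvature]\label{curv}
There are holomorphic functions $q_0$, depending on the frame, such that
\[
Q=(\delta\varphi-\tfrac12\varphi^2+q_0)\nu^2
\]
is a rational bicanonical form for every connection $\varphi$. They can be chosen to depend quadratically on $\alpha$. Along a visible prime with positive residue, $Q$ has a pole of order two and $\partial Q$ has a pole of order three.
\end{lemma}

\begin{proof}
Replace $\nu$ by $h\nu$ and put $\psi=\delta h/h$. Then $\delta$ becomes $\delta/h$ and $\varphi$ becomes $(\varphi-\psi)/h$. Hence $(\delta\varphi-\varphi^2/2)\nu^2$ changes by $-(\delta\psi-\psi^2/2)\nu^2$. This holomorphic cocycle is independent of $\varphi$ and quadratic in $\alpha$. It splits because $H^1(Y^\circ,2K)=0$.

For residue $\rho$, the leading term of $Q$ is $-\rho(1+\rho/2)(\delta t/t)^2$. Applying $\partial$ multiplies it by $-(2+2\rho)\delta t/t$.
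\end{proof}

\section{Numerical candidates}

\begin{proposition}\label{list}
Suppose $p_g=q=0$, $\chi(\OO_Y)\in\{1,2\}$ and $1/420<V<1/390$. Then $\chi(\OO_Y)=2$, $P_2=0$, and the basket is one of the following.
\end{proposition}

\begin{center}\small
\begin{tabular}{rll}
\toprule
No.&Basket&$V$\\\midrule
1&$3(1,2)+(3,7)+(7,18)+(5,13)+(2,7)$&$2/819$\\
2&$4(1,2)+(5,11)+(2,5)+(3,8)+(1,3)+(3,10)+(2,7)$&$23/9240$\\
3&$(1,2)+(5,11)+4(2,5)+(3,8)+(1,3)+(2,7)$&$23/9240$\\
4&$(1,2)+(5,11)+2(3,7)+(3,8)+4(1,3)+(1,5)$&$23/9240$\\
5&$5(1,2)+(5,11)+(3,8)+4(1,3)+(2,7)+(1,5)$&$23/9240$\\
6&$2(1,2)+(5,11)+(3,7)+(3,8)+(5,14)+(1,3)+(1,5)$&$23/9240$\\
7&$6(1,2)+(5,11)+(3,8)+(1,3)+(2,7)+2(1,4)+(1,5)$&$23/9240$\\
8&$5(1,2)+(5,11)+(2,5)+(3,8)+(1,3)+(2,7)+2(1,5)$&$23/9240$\\
9&$2(1,2)+(7,15)+(2,5)+(6,17)+(3,11)$&$7/2805$\\
10&$2(1,2)+3(2,5)+(6,17)+2(1,3)+(3,11)$&$7/2805$\\
11&$3(1,2)+(7,16)+(9,25)+(1,5)$&$1/400$\\
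12&$6(1,2)+(9,23)+(4,13)+(1,4)$&$3/1196$\\
13&$2(1,2)+(9,23)+3(1,3)+(4,13)+(1,4)$&$3/1196$\\
14&$8(1,2)+(7,18)+2(1,3)+(1,4)+(2,11)$&$1/396$\\
15&$(11,23)+(3,8)+2(1,3)+3(1,4)+(1,5)$&$7/2760$\\
16&$(9,19)+(2,5)+(4,11)+2(1,3)+(3,11)$&$8/3135$\\
\bottomrule
\end{tabular}
\end{center}

\begin{proof}
Proposition \ref{pencil} gives $P_m\le1$ for $m\le7$. Chen--Chen's inequality $P_4+P_5+P_6\ge3P_2+P_3+P_7$ then forces $P_2=0$, since otherwise $P_2=P_5=1$ and $P_7=0$.

We use the initial basket $B^{(5)}$ of \cite[Section 3]{CC10I}; see also \cite[Section 3]{BDY}. It has a tail of $s$ entries $(1,r)$ with $r\ge5$. Its multiplicities of $(1,2),(2,5),(1,3),(1,4)$ are, in this order,
\begin{gather*}
3\chi-3P_3+P_4-2P_5+P_6+s,\qquad 2\chi-P_3+2P_5-P_6-s,\\
2\chi+3P_3-3P_4-P_5+P_6+s,\qquad \chi+P_3+2P_4-P_5-s.
\end{gather*}
The tail satisfies $s+\#\{r\ge6\}=P_4+P_5+P_6-P_3-P_7$. The volume of $B^{(5)}$ is
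\[
V_5=\frac{\chi-3P_3+P_5+2P_6-13s}{60}+\sum_{\rm tail}\frac1r.
\]
For $\chi=2$, the conditions $V_5>0$ and $P_6\ge P_3$ leave 25 initial baskets. We list the four multiplicities, followed by the tail indices.
\begin{center}\small
\begin{tabular}{rl}
\toprule
$420V_5$&Initial baskets\\\midrule
28&$(7,3,5,2)$, $(6,4,5,0;5)$\\
21&$(8,2,6,1;5)$, $(4,6,3,1)$, $(9,2,3,3;5)$, $(8,3,3,1;5,5)$\\
14&$(6,4,4,2)$, $(5,5,4,0;5)$, $(7,4,1,4)$, $(6,4,5,0;6)$, $(10,1,4,2;5,5)$,\\
&$(6,5,1,2;5)$, $(7,4,2,2;6)$, $(9,2,4,0;5,5,5)$, $(2,4,7,2)$\\
7&$(8,3,2,3;5)$, $(9,2,3,3;6)$, $(7,4,2,1;5,5)$, $(8,3,3,1;5,6)$,\\
&$(4,2,8,3)$, $(5,2,5,5)$, $(3,3,8,1;5)$, $(4,3,5,3;5)$\\
4&$(6,4,5,0;7)$, $(7,4,2,2;7)$\\
\bottomrule
\end{tabular}
\end{center}
The initial baskets for $\chi=1$ arise from these by subtracting $(3,2,2,1)$, which lowers $420V_5$ by $7$.

The actual basket is obtained from $B^{(5)}$ by forming disjoint groups, each merged into a single entry. A group consists of $p$ copies of one type and $q$ copies of the next type in the sequence $(1,2),(2,5),(1,3),(1,4),(1,5),(1,6)$, with $\gcd(p,q)=1$. For the five consecutive pairs, such a group lowers $420V$ by
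\[
\frac{42pq}{2p+5q},\quad\frac{28pq}{5p+3q},\quad\frac{35pq}{3p+4q},\quad\frac{21pq}{4p+5q},\quad\frac{14pq}{5p+6q}.
\]
The total loss must lie strictly between $420V_5-14/13$ and $420V_5-1$. For example, when $420V_5=7$ the only available sum in $(77/13,6)$ is $14/3+14/11$, which gives No.~14.

Running through the finitely many sums allowed by the multiplicities gives Nos.~10, 12, 13 for $420V_5=14$; Nos.~1, 3, 5, 7, 8, 15 for $420V_5=21$; and Nos.~2, 4, 6, 9, 11, 16 for $420V_5=28$. There is no solution for $420V_5=4$ or for $\chi=1$.
\end{proof}

\part{Threefolds with two holomorphic two-forms}

\section{The plane field and the proof of Theorem \ref{two}}

Let $H=\langle\alpha_1,\alpha_2\rangle$ be a two-dimensional space of two-forms, with local vector fields $\delta_1,\delta_2$. The tangent sheaf is semistable with respect to $K$ \cite{Gue16}.

If the forms are generically proportional, they generate a pencil in a rank-one subsheaf of $\Omega_Y^{[2]}$. This subsheaf has degree at most $2/3$, so $V\ge18/25$ by Proposition \ref{pencil}.

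Otherwise the fields span a saturated rank-two subsheaf of $T_Y$ with determinant $D-2K$. Here $D\ge0$ is the divisor of $\delta_1\wedge\delta_2$, and semistability gives $\deg D\le4/3$, as in \cite[Theorem 6.1]{BDY}. The obstruction to integrability is
\[
\sigma=\nu(\delta_1,\delta_2,[\delta_1,\delta_2])\,\nu^3\in R_3.
\]

\begin{proposition}[the integrable case]
If $\sigma=0$, then $V\ge18/2023>1/113$.
\end{proposition}

\begin{proof}
The normal bundle $K-D$ carries the Bott connection along the foliation. Its coefficients extend over $Y^\circ$ by Hartogs' theorem. Let $f$ be a local equation of $D$. For each $\gamma\in H$ we obtain a connection $\varphi_\gamma$, linear in $\gamma$, such that $\varphi_\gamma-\delta_\gamma f/f$ is holomorphic.

If $\gamma\ne0$, Lemma \ref{residue} shows that $D$ has a $\gamma$-visible component. By Lemma \ref{curv}, the curvatures then define a quadratic map $H\to H^0(2K+2D)$ with no nontrivial zero. Its image spans at least a pencil, of degree at most $14/3$. Apply Proposition \ref{pencil}.
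\end{proof}

\begin{proposition}[the contact case]
If $\sigma\ne0$, then $V\ge5/972$.
\end{proposition}

\begin{proof}
Away from $(\sigma)$, choose locally a frame with $\nu^3=\sigma$. Let $\xi_1,\xi_2$ be the fields in this frame, and put $\xi_3=[\xi_1,\xi_2]$. Then $\nu(\xi_1,\xi_2,\xi_3)=1$. All three fields preserve $\nu$, because the forms are closed. Differentiating this identity along them shows that
\[
[\xi_1,\xi_3]=\tau_{11}\xi_2-\tau_{12}\xi_1,\qquad
[\xi_2,\xi_3]=\tau_{12}\xi_2-\tau_{22}\xi_1
\]
for some functions $\tau_{ij}$. The Jacobi identity gives $\xi_1\tau_{22}=\xi_2\tau_{12}$.

The $\tau_{ij}\nu^2$ define a symmetric bilinear form $\tau$ on $H$, independent of the basis, with values in rational bicanonical forms. In a holomorphic frame $\nu_0$, write $\sigma=f\nu_0^3$ and $\varphi=\delta_1f/3f$. Substituting $\xi_i=f^{-1/3}\delta_i$ gives
\[
\tau(\alpha_1,\alpha_1)=(2\varphi^2-\delta_1\varphi+h/f)\nu_0^2
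\]
with $h$ holomorphic. Hence $\sigma^2\tau$ takes values in $R_8$. If its three components are independent, Proposition \ref{pencil}(2) gives $V\ge5/972$.

Otherwise factor a linear relation among them as a binary quadratic form. After a change of basis, either $\tau_{11}=0$, or $\tau_{12}=0\ne\tau_{22}$. We claim that in both cases $3$ divides $k=\ord_T\sigma$ for every $\alpha_1$-visible prime $T$.

In the second case $\xi_1\tau_{22}=0$. The rational function $\tau(\alpha_2,\alpha_2)^3/\sigma^2$ is thus killed by $\delta_1$. It has order zero on $T$, so $3\mid k$.

In the first case choose coordinates at a general point of $T$ with $T=(t=0)$ and $\delta_1=\partial/\partial t$. Modulo $\delta_1$, the components of $\xi_2$ have zero second derivative in the time $s=\int_0^tf^{1/3}dt$. Therefore $\delta_2\equiv f^{1/3}(e_0+se_1)$, with $e_0,e_1$ constant in $t$. These two vectors are independent because $\sigma\ne0$. So the holomorphic field $\delta_2$ has order $k/3$ modulo $\delta_1$, which proves the claim.

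Write $(\sigma)=3B+B'$, where $3B\ne0$ is the $\alpha_1$-visible part, and put $b=\deg B$. Let $Q_\gamma$ be the curvature of the connection defined by $\sigma$ along $\gamma\in H$. As before, the $Q_\gamma$ span at least a pencil in $|2K+2B+2B'|$, which has degree $8-4b$. The forms $\sigma$ and $\partial_{\alpha_1}Q_{\alpha_1}$ span a pencil in $|3K+3B|$, which has degree $3+3b$. One of these degrees is at most $36/7$. Proposition \ref{pencil} gives $V>1/146$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
The first assertion is now proved. Suppose $h^{2,0}\ge3$. If $P_2=0$, then $V\ge1/14$ by \cite[Lemmas 2.2 and 2.7]{CJ25}; see \cite[Section 12]{BDY}. Otherwise use the connections defined by $0\ne a\in R_2$. The quadratic map $\gamma\mapsto a^2Q_\gamma$ from $H$ to $R_6/\C a^3$ has no nontrivial zero. Thus $P_6\ge3$, and $V\ge5/441$.
\end{proof}

\part{Threefolds with one holomorphic two-form}

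In Sections \ref{sder}--\ref{slast} we assume $p_g=q=0$ and $h^{2,0}=1$. For a section, \emph{its visible primes} are the visible components of its divisor on $Y$.

\section{The derivation attached to a visible prime}\label{sder}

The space $H^1(Y^\circ,K)$ is a line, so $c_1(T)\wedge\alpha=\lambda(T)c_1(K)\wedge\alpha$. Hence every visible prime $T=(t=0)$ has a connection $\varphi_T$ such that $\varphi_T-\delta t/(\lambda(T)t)$ is holomorphic on $Y^\circ$. It is unique because $p_g=0$. Denote its derivation by $\partial_T$ and its curvature by $Q_T$.

The form $Q_T$ is regular off $T$, and $\partial_T$ preserves regularity off $T$. On a rational $m$-canonical form of order $k$ along $T$, the derivation multiplies the leading term by $(k-m/\lambda(T))\delta t/t$.

\begin{lemma}\label{orders}
Let $0\ne a\in R_m$ and $k=\ord_Ta$.
\begin{enumerate}
\item One has $k\lambda(T)\le m$, with equality exactly when $T$ is the only visible prime of $a$. In that case $\partial_Ta=0$. Otherwise $\ord_T\partial_Ta=k-1$.
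\item If $2\le j\le k$, then $R_{m+j}$ contains a section of order $k-j$ along $T$.
\item The section $a$ has at most $P_{m+1}+1$ visible primes.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use \eqref{product}. In the equality case, $\partial_Ta/a$ lies in $R_1=0$. For (2), multiply $a$ by a monomial of weight $j$ in $Q_T$ and $\partial_TQ_T$. For (3), fix one visible prime $T$ of $a$ and let $U$ run over the others. The sections $a(\varphi_T-\varphi_U)\nu\in R_{m+1}$ are independent; compare \cite[Lemma 9.6]{BDY}.
\end{proof}

\begin{lemma}\label{three}
Suppose $m\ge3$, $P_mP_{m+1}P_{m+2}>0$ and $P_{2m+2}\le2$. Then some visible prime has degree at most $m/3$.
\end{lemma}

\begin{proof}
Choose nonzero sections $a,b,c$ of degrees $m,m+1,m+2$. If the assertion fails, the visible part of $(a)$ is $T+U$, $T$ or $2T$. In the first case $a^2Q_T$, $a^2Q_U$ and $ac$ are independent, as restriction to $T$ and $U$ shows.

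In the other cases $\lambda(T)=m$ or $m/2$, so $(m+1)/\lambda(T)$ is not an integer. Put $y=b/a$ and $p=-\ord_Ty$. The forms $Q_T$, $y^2$ and $\partial_Ty$ lie in $a^{-2}R_{2m+2}$, and have orders $-2$, $-2p$ and $-p-1$. They are dependent, so $p=1$.

The leading term of their linear relation is a nontrivial polynomial equation over $\C$ for the coefficient of $\delta t/t$ in $y$. This coefficient is therefore a nonzero constant. The connection $\varphi_T+y/\nu$ now contradicts Lemma \ref{residue}.
\end{proof}

\section{Visible primes of small degree}

\subsection*{Hodge equality}

\begin{lemma}\label{torsion}
In Nos.~2, 3, 5 and 12, a prime $T$ of positive degree with $\Delta=0$ has integral degree $t$, and $P_t>0$.
\end{lemma}

\begin{proof}
We first bound the masses. A null assignment vanishes at each entry whose index is an odd prime dividing no other index. It also vanishes at $(3,8)$. To see this, let $i$ be the class there, and let $j$ count the odd classes at indices $2$ and $10$. Modulo $8$, the congruences \eqref{cong} give first $3i+4j\equiv0$ and then $4j\equiv0$.

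The masses in the four cases are therefore at most
\[
1+\tfrac35+\tfrac54,\qquad \tfrac14+\tfrac{12}5,\qquad\tfrac54+\tfrac43,\qquad\tfrac64+\tfrac12.
\]
Being integers, they are at most two. A cover of prime degree $p$ as in Proposition \ref{cover} would thus have $h^{2,0}\ge p$ and volume below $p/390$. Theorem \ref{two} excludes $p=2$ and $p=3$. The bound $\vol\ge(h^{2,0}-3)/60$ of \cite[Corollary 2.3]{CJ25} excludes $p\ge5$.

Here $v$ is prime, so $n^2=vM$ makes $t=n/v$ an integer. Proposition \ref{cover}, applied to $T-tK$, now gives $g_*T\sim tK_Z$.
\end{proof}

\subsection*{The tangency cycle}

The first part of the next lemma refines \cite[Lemma 9.9]{BDY}.

\begin{lemma}\label{tang}
Let $T$ be a visible prime with $d=K^2T<1$, and put $u=KT(K+T)$. Then $u\ge0$.
\begin{enumerate}
\item If $u=0$, there is a sub-basket $B_T$ such that, for all $w\ge1$,
\[
h^0((w+1)K+T)-P_{w+1}=2+\tfrac12w^2d-\sum_{Q\in B_T}\phi_Q(w).
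\]
In particular, $4+d-\sum_{B_T}b(r-b)/r$ is a nonnegative even integer.
\item If $u>0$, there is a curve $C$ on a minimal model with $0<KC\le u$ and $\epsilon(C)\le\max\{u,2u^2/d\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
After flops we may assume that $T$ is nef over $Z$. This changes neither the basket nor $d$ and $u$. The zeros of $\delta t|_T$ form an effective one-cycle $\Gamma$ representing $(K+T)T$. Hence $u=K\Gamma\ge0$.

Suppose $u=0$. Then $\Gamma$ is contracted by $g$, and $K+T$ is nonnegative on its components. Negative definiteness on the normalization of $T$ gives $\Gamma=0$. So $T$ is smooth in codimension one, hence normal, and $\alpha$ trivializes $\omega_T$. Since $\alpha$ is holomorphic on a resolution, $T$ has Du Val singularities. It is not abelian because $0<d<1$, so it is a K3 surface.

A local lift of the generator of $\omega_T$ to $\OO_Y(K+T)$ has a $\mathbb Q$-Cartier zero divisor which meets $T$ in no curve. That divisor therefore misses $T$, and $K+T$ is Cartier along $T$. Let $B_T$ be the basket of the points on $T$. Reid's formula for Weil divisors, with $KT^2=-d$ and $\chi(\OO_T)=2$, shows that the right side in (1) is $\chi(\OO_T(wK))$. Vanishing on $T$ and on $Y$ proves (1).

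Suppose $u>0$. The Hodge index theorem gives $(K+T)\Gamma\le u^2/d$. Since $K+T$ is nonnegative on $K$-trivial curves, some component $C$ of $\Gamma$ has $KC>0$ and $(K+T)C\le(u/d)KC$.

If $T$ is singular along $C$, then $C$ is a log canonical centre of $sT$ for some $s\le1$. Otherwise use the divisor $D=(Q_T)+2T\in|2K+2T|$, which cuts out $2\Gamma$ on $T$. By inversion of adjunction, $C$ is a log canonical centre of $T+sD$ for some $s\le1/2$. In both cases \eqref{adj} proves (2).
\end{proof}

In the notation of \eqref{cong},
\begin{equation}\label{u}
0\le Iu=(n^2+vn-\Delta)/v.
\end{equation}

\begin{proposition}\label{floor}
In Nos.~2, 3 and 4, every visible prime has degree greater than $2$, $7/3$ and $5/3$, respectively. In No.~5, a visible prime $T$ of degree at most four has degree $77/23$ and satisfies $h^0(4K+T)=1$.
\end{proposition}

\begin{proof}
Here $I=9240$, $v=23$, and $P_m=0$ for $1\le m\le4$. Let $T$ be visible of degree at most four. We first show that
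\begin{equation}\label{dich}
u=0\quad\text{or}\quad Iu\ge105,\qquad\text{with $84$ in place of $105$ in No.~2.}
\end{equation}
Suppose $0<u<1/88$. Since $u/d\le5$, the curve of Lemma \ref{tang}(2) has $\epsilon(C)<1/8$. Its degree is not an integer, so it has a marking and is rational.

If it has more than two markings, their orders are $(2,2,2,2)$, $(2,2,r)$, $(2,3,r)$, $(2,4,r)$, $(3,3,r)$ or $(2,5,5)$, with $r\le11$. Then $KC\ge1/66$. With at most two markings, $KC\ge1/88$, or $KC\ge1/110$ in No.~2. This proves \eqref{dich}.

\emph{Nos.~2 and 3.} Suppose $n\le46$ and $n\le53$, respectively. By Lemmas \ref{lattice} and \ref{torsion}, $\Delta$ is a positive multiple of $924$. Normalize the local classes to vanish at one entry of each of the indices $3,5,7,8,11$.

In No.~2, \eqref{cong} gives $\Delta\equiv3i^2\pmod5$, where $i$ is the class at $(3,10)$. In No.~3 it gives $\Delta\equiv4i\pmod{16}$, where $i\in\{0,1\}$ is the class at $(1,2)$. In both cases $\Delta\ne924$.

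Thus $\Delta\ge1848$, and \eqref{u} gives $Iu<58$ and $Iu<95$, respectively. Hence $u=0$ and $\Delta=n(n+23)$, which forces $n=33$ and $d=1/280$. Then $B_T$ contains $(3,8)$, $(2,7)$ and an entry of index divisible by five. This is impossible, since $\frac{15}8+\frac{10}7+\frac65>4+d$.

\emph{No.~4.} If $n\le38$, then $Iu<101$, so $u=0$. Lemma \ref{lattice} gives $220\mid n(n+23)$, so $n=32$ and $d=4/1155$. Then $B_T$ contains $(5,11)$ and $(3,7)$. But $\frac{30}{11}+\frac{12}7>4+d$.

\emph{No.~5.} Here $n\le92$ and $\Delta=1540j$. Lemma \ref{torsion} and \eqref{u} give $1\le j\le6$. Since $n^2\equiv-j\pmod{23}$, we must have $j=5$ and $n\in\{77,84\}$. The value $84$ gives $Iu=56$, contrary to \eqref{dich}.

The value $77$ gives $u=0$ and $d=1/120$. This forces $B_T=(3,8)+(1,5)+2(1,3)$. Taking $w=3$ in Lemma \ref{tang} yields
\[
h^0(4K+T)=2+\tfrac3{80}-\tfrac7{16}-\tfrac35=1.\qedhere
\]
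\end{proof}

\section{Fourteen exclusions}

\begin{proposition}\label{fourteen}
No basket of Proposition \ref{list} other than Nos.~5 and 12 occurs.
\end{proposition}

\begin{proof}
\emph{Nos.~8, 9, 10 and 13--16.} These have $P_{10}=3$. Proposition \ref{pencil} gives $V\ge1/363$, a contradiction.

\emph{Nos.~6, 7 and 11.} These have $P_8=P_{10}=2$, $P_9>0$ and $P_{18}=5$. By Proposition \ref{pencil}, a connected fibre $F$ of $|8K|$ has $k=1$ and degree greater than $7.38$. So the pencil is connected, and its fixed part has degree less than $0.62$.

This fixed part is invisible. In No.~11 all degrees are integers. In Nos.~6 and 7, a visible fixed prime would have $n\le14$, hence $\Delta\le518$. Lemma \ref{lattice} would then give $\Delta=0$ and $23\mid n$, which is absurd.

A minimal surface with $k=1$ is regular. Thus $P_2(F)=p_g(F)+2$, and $\alpha|_F\ne0$ by \cite[Lemma 8.4]{BDY}. For a connected $m$-canonical pencil with invisible fixed part, $\alpha|_F\ne0$ and $P_{m+1}>0$, \cite[Theorem 15.2]{BDY} gives
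\[
P_{2m+2}-P_{m+2}\ge P_2(F)-p_g(F)+2.
\]
For $m=8$ this reads $3\ge4$.

\emph{Nos.~2, 3 and 4.} Take $m=6,7,5$, respectively. Then $P_m=P_{m+1}=P_{m+2}=1$ and $P_{2m+2}=2$. Lemma \ref{three} contradicts Proposition \ref{floor}.

\emph{No.~1.} Here
\[
P_6=P_9=0,\quad P_5=P_7=P_8=1,\quad P_{10}=P_{14}=P_{15}=2,\quad P_{13}=P_{19}=3.
\]
Choose nonzero $a,b,c$ of degrees $5,7,8$. By Lemma \ref{orders}, $a$ has a single visible prime $T$, of multiplicity $k\le3$. The section $c$ also has a single visible prime, and it is not $T$ because $8k/5\notin\mathbb Z$.

Since $bc\in R_{15}=aR_{10}$, we get $\ord_Tb\ge k$. If $k\ge2$, then $b$ is proportional to $aQ_T$ and has order $k-2$. Hence $k=1$, $\lambda(T)=5$ and $\ord_Tb=1$.

Consider the map $a\partial_T:R_{13}\to R_{19}/aR_{14}$. Its kernel has dimension at least two and consists of sections vanishing on $T$. The derivation $\partial_T$ maps this kernel injectively to $R_{14}$, hence onto it. So $b^2=\partial_Tx$ for some $x\in R_{13}$, and $\ord_Tx=3$. This contradicts $3\lambda(T)>13$.
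\end{proof}

\part{The two remaining baskets}

\section{A differential obstruction at volume $23/9240$}

\begin{theorem}\label{five}
Basket No.~5 does not occur.
\end{theorem}

\begin{proof}
Formula \eqref{RR} gives $P_7=0$, $P_6=P_8=\dots=P_{13}=1$ and $P_{14}=\dots=P_{17}=2$. Choose generators $a_m\in R_m$ for $m=6,8,9,10,11$, and put $a=a_6$.

By Proposition \ref{floor}, every visible prime has degree greater than $10/3$. So the visible part of $(a)$ is a single reduced prime $T$, with $\lambda(T)=6$. Write $Q=Q_T$, and denote $\partial_T$ by a prime. Then $a'=0$. Put
\[
x=a_8/a,\quad y=a_9/a,\quad z=a_{10}/a,\quad w=a_{11}/a,\qquad M_j=a^{-2}R_{12+j}.
\]
The spaces $M_2,\dots,M_5$ are two-dimensional.

\emph{Step 1: the visible part of $(a_8)$ is a reduced prime $U\ne T$.} Suppose $a_8$ vanishes on $T$. Then $x$ has order zero there, and $M_4=\langle Qx,x^2\rangle$. As $z$ has at most a simple pole on $T$, it is proportional to $x^2$. So $(a_{10})$ contains $T$ and twice another visible prime, which exceeds its degree.

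Suppose next that $(a_8)$ has at least two visible primes, counted with multiplicity. One of them, say $U$, has degree at most four. Multiply $a_8$ by a nonzero element of $H^0(4K+U)$. The product lies in $R_{12}=\C a^2$ and vanishes on a visible prime other than $T$, which is impossible. This proves the assertion, and $\lambda(U)=8$.

\emph{Step 2: the equations.} Pole orders on $T$ show that $M_3=\langle x',y\rangle$ and $M_4=\langle x^2,z\rangle$. We claim that
\begin{gather*}
13x''+240Qx,\quad y',\quad 13Q''+588Q^2\ \in M_4,\\
xy,\quad z',\quad13y''+288Qy,\quad 91x'''+5488Qx'-496Q'x\ \in M_5.
\end{gather*}
After multiplication by $a^2$ these are Rankin--Cohen brackets. To verify the claim directly, it suffices to bound their pole orders on $T$ by two.

Solving a Riccati equation with a suitable initial value on $T$ gives a frame in which $q_0=0$, $\delta=\partial/\partial t$ and $\varphi_T=1/(6t)+O(t)$. Then $Q=-13/(72t^2)+O(1)$. The higher poles cancel, as one sees by substituting $1$ and $t$ for $a_8$ and $a_9$.

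There are therefore constants $A_i,B_i$ with
\begin{equation}\label{ode}
\begin{gathered}
13x''+240Qx=A_1x^2+B_1z,\qquad y'=A_2x^2+B_2z,\\
13Q''+588Q^2=A_3x^2+B_3z.
\end{gathered}
\end{equation}
Differentiate the first two equations, and eliminate $x'''$ and $y''$ from the elements of $M_5$ above. For some constants $c_1,c_2$ we obtain
\[
E_1=7Qx'-4Q'x+c_1xx'\in M_5,\qquad E_2=Qy+c_2xx'\in M_5.
\]
Near a general point of $U$, use a frame in which $a=1$. Our derivation is then a vector field transverse to $U$, and $x$ has a simple zero. Since $\partial_Ua_8=0$, we have $\partial_Uf=f'-\frac m8fx'/x$ in weight $m$.

\emph{Step 3: $Q$ vanishes on $U$.} Suppose it does not. Then $M_5=\langle E_1,xy\rangle$, so $E_2=\mu E_1+\gamma xy$. Restriction to $U$ gives $y=7\mu x'$ there. The form $\eta=y/x$ has no visible pole outside $U$, so Lemma \ref{residue} forces $\mu=0$. Hence $a_9$ vanishes on $U$, and $\eta$ has no visible pole.

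The relation becomes $\eta(Q-\gamma x)=-c_2x'$. Thus $\omega=x'/\eta$ is a nonzero multiple of $Q-\gamma x$, and $\eta$ has order zero on both $T$ and $U$.

Since $\partial_Ua_9\in R_{10}$, the form $x\eta'-\eta^2\omega/8$ lies in $M_4$. So does $y'=x\eta'+\eta^2\omega$. Therefore $M_4=\langle x^2,\eta^2\omega\rangle$, and $x\eta'$, which vanishes on $U$, is a nonzero multiple of $x^2$. Rescale $a_9$ so that $\eta'=x$. The first equation in \eqref{ode} takes the form
\[
\eta\omega'=\kappa_1x\omega+\kappa_2x^2+\kappa_3\eta^2\omega.
\]
On $T$, the leading terms of $\omega'/\omega$ and $\eta'/\eta$ are $-7/(3t)$ and $-1/(6t)$. Hence $\kappa_1=14$.

Differentiating once more shows that $\omega''-13x^2(14\omega+\kappa_2x)/\eta^2$ is a quadratic form in $x,\omega,\eta^2$. So is $x''$. The third equation in \eqref{ode} now gives
\[
x^2(14\omega+\kappa_2x)=\eta^2G(x,\omega,\eta^2)
\]
for a quadratic form $G$.

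The rational functions $\eta^2/x$ and $\omega/x$ are thus algebraically dependent. They are pulled back from a curve by a fibration of a smooth model. Their visible polar divisors are $U$ and $T+U$. Each fibre has the same positive value of $\lambda$, so each contains a visible prime. The first function therefore has degree one on the curve, and a fibre has $\lambda=8$. But $\lambda(T+U)=14$ is not a multiple of $8$.

\emph{Step 4: the contradiction along $U$.} By Step 3, $s=Q/x$ is regular on $U$. It is not constant there, since no nonzero element of $R_{14}$ vanishes twice on $U$.

From $\partial_U(a^2Q)\in R_{15}$ we get $xs'-\frac34sx'\in M_3$. This form is not a constant multiple of $x'$. After rescaling $a_9$, therefore,
\[
y=xs'+(\kappa-\tfrac34s)x'.
\]
It follows that $E_2=x(sy+c_2x')$ and $xy$ are independent. They span $M_5$, so all of $M_5$ vanishes on $U$. In particular $z'$ does. Since $\ord_Uz\le1$, the form $z$ does not vanish on $U$.

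On $U$, the equations \eqref{ode} read
\[
13x''=B_1z,\qquad \tfrac14s'x'+(\kappa-\tfrac34s)x''=B_2z,\qquad13(2s'x'+sx'')=B_3z.
\]
Hence $13B_2=B_3/8+\kappa B_1-\frac78B_1s$. Since $s$ is nonconstant, $B_1=0$ and $B_3=104B_2$. On $U$ we then have $x''=0$ and $s'x'=4B_2z$.

As $w\in M_5$, we can write $w=xh$, where $h=(\gamma_1s+\gamma_2)y+\gamma_1c_2x'$ and $(\gamma_1,\gamma_2)\ne0$. From $\partial_Ua_{11}\in\C a^2$ we get $xh'-\frac38x'h\in\C a$. Differentiating shows that $h'=0$ on $U$. On the other hand,
\[
h'|_U=B_2z\,(-2\gamma_1s+4\kappa\gamma_1+\gamma_2).
\]
Thus $B_2=B_3=0$.

Now substitute $13x''=(A_1-240s)x^2$ in the other two equations of \eqref{ode}. With dots standing for polynomials in $s$ of degree at most one, we find
\[
13(xs''+2x's')=x^2(-348s^2+\cdots),\qquad 13(xs''+\tfrac14x's')=x^2(-180s^2+\cdots).
\]
Consequently $13x's'=x^2(-96s^2+\cdots)$ and $13s''=x(-156s^2+\cdots)$. Differentiating the first identity gives $13s''/x=-192s^2+\cdots$ on $U$. Comparison with the second shows that $s$ is constant on $U$, a contradiction.
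\end{proof}

\section{The tangency curve at volume $3/1196$}\label{slast}

\begin{theorem}\label{twelve}
Basket No.~12 does not occur.
\end{theorem}

Suppose it does. Then $I=1196$, $v=3$, and
\[
P_1=\dots=P_7=P_9=0,\qquad P_8=1,\qquad P_{12}=P_{13}=2,\qquad P_{21}=4.
\]
Choose $0\ne a\in R_8$.

\begin{lemma}
The divisor of $a$ on $Z$ is a reduced visible prime.
\end{lemma}

\begin{proof}
A visible prime of $a$ has $n\le24$ and $\Delta\le n^2+3n$. Lemma \ref{lattice} gives $598\mid\Delta$. If $\Delta=0$, then $n=24$ by Lemma \ref{torsion}, which proves the assertion. Otherwise $n=23$.

In the latter case $(a)$ has another prime $E$ with $n=1$, and $598\mid1-3M$ gives $M\le-199$. Let $S$ resolve $E$, and put $A=K|_S$. Then $A^2=1/1196$, and adjunction gives $AK_S\le-198/1196$.

We follow \cite[Lemma 21.5]{BDY}. The divisor $K_S+197A$ is not pseudoeffective. Its minimal model program gives, possibly after one blowup, a rational ruling whose general fibre $C$ has $AC<3/197<1/23$. At least two points of $C$ must then lie over non-Gorenstein points of $Y$. In this situation \cite[Lemma 21.4]{BDY} gives $AK_S\ge-2AC>-104/1196$, a contradiction.
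\end{proof}

\subsection*{Local coordinates}

We now work on $Z$. The entries of indices $23$ and $13$ occur once, so they come from cyclic quotient points of $Y$. A point which is the centre of a crepant divisor has index at most six \cite{Ka15}. By \cite[Lemma 20.5]{BDY}, $g$ is therefore an isomorphism over the images $O_{23},O_{13}$ of these points. Elsewhere $4K_Z$ is Cartier.

On the two local covers, choose coordinates $x,y,z$ of characters $(5,-5,1)$ modulo $23$ and $(3,-3,1)$ modulo $13$. The coefficient of a local section of $mK$ has character $-m$.

At $O_{23}$, give $x,y,z$ the weights $5,\frac{13}2,1$. Inspection of the exponents $0,1,2$ of $y$ shows that
\begin{equation}\label{wt}
\text{a monomial of character $c\in\{3,11,12,14,15\}$ has weight at least $c$.}
\end{equation}

\subsection*{Vanishing on the components}

Put $\mathcal Q_m=\OO_Z(mK)/a\OO_Z((m-8)K)$. By \cite[Section 9 and Lemma 10.1]{BDY}, these sheaves are Cohen--Macaulay and
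\[
h^0(\mathcal Q_m)=P_m-P_{m-8}+\mathbf 1_{m=9}.
\]
Moreover, $\delta a$ defines a nonzero section $\theta$ of $\mathcal Q_9$. Let $\Gamma=\sum n_CC$ be its zero cycle, so that $K\Gamma=72V=54/299$.

Vanishing on $Z$ gives $H^1(\mathcal Q_m)=0$ for $m\ne1,8$. Also $H^2(\mathcal Q_m)$ is dual to $H^0(\mathcal Q_{9-m})$. Hence
\begin{equation}\label{van}
h^1(\mathcal Q_m/\theta\mathcal Q_{m-9})=h^0(\mathcal Q_{18-m})-h^0(\mathcal Q_{9-m})=0\qquad(m=-3,9,11).
\end{equation}

Fix a component $C$ of $\Gamma$, and let $\OO_C(m)$ be the restriction of $\OO_Z(mK)$ modulo torsion. It is a quotient of the sheaf in \eqref{van}. Comparison with the round-down of $mK$ on the normalization gives
\[
\chi(\OO_C(m))=1-g_C+mKC-\sum_P\ell_P(m).
\]
Here $\ell_P(m)$ is the colength at $P$, plus the fractional parts of $mK$ on the branches through $P$. It is periodic in $m$ modulo the index of $P$. It is at least the sum, over these branches, of the least vanishing orders of local sections of $mK$.

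Since $\OO_C(-3)$ has no sections, \eqref{van} gives $g_C=0$ and
\begin{equation}\label{ell}
\sum\ell_P(-3)=1-3KC,\qquad \sum\ell_P(9)\le1+9KC,\qquad\sum\ell_P(11)\le1+11KC.
\end{equation}
The first sum is less than one. So every branch at $O_r$, for $r=13$ or $23$, has inertia order $r$.

For such a branch, let $p_x,p_y,p_z$ be the orders of the coordinates on its lift. Let $o(m)$ be the least order of a monomial of character $-m$, and put $\rho=o(-3)<r$. Then
\[
\ell_{O_r}(-3)=\sum\rho/r,\qquad \ell_{O_r}(m)\ge\sum o(m)/r,
\]
with the sums taken over the branches.

For a branch at $O_{23}$, put $\mu=\min\{p_x/5,\,2p_y/13,\,p_z\}$. Let $\mu(C)$ be the sum of these numbers over the branches of $C$ at $O_{23}$.

\begin{lemma}\label{sesh}
Every component $C$ of $\Gamma$ satisfies $KC>\frac9{322}\mu(C)$.
\end{lemma}

\begin{proof}
We may assume that $C$ contains $O_{23}$. At points of index dividing four, $\ell_P(9)=\ell_P(-3)$. So \eqref{ell} gives
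\begin{equation}\label{diff}
12KC\ge\sum_{O_{23}}\frac{o(9)-\rho}{23}+\sum_{O_{13}}\frac{o(9)-\rho}{13}.
\end{equation}

At $O_{13}$, a monomial of character $4$ is divisible by $x$, $z^3$ or $y^3$. The first two have order at least $\rho$, and $p_y\ge13-\rho$. Hence $o(9)\ge\rho$ if $\rho\le9$.

At $O_{23}$, a monomial of character $14$ is divisible by $x^{12}$, by $y^2z$, or by one of the monomials $z^3,y^4,x^5z$ of character $3$. By \eqref{wt},
\[
o(9)\ge\min\{12p_x,\ 2p_y+p_z,\ \rho+11\mu\}.
\]
For some $k\in\{1,\dots,22\}$, the finite orders among $p_x,p_y,p_z$ are congruent to $5k,-5k,k$, and $\rho$ is the residue of $3k$. Running through $k$, we find that $12p_x-\rho>\frac{54}{35}p_x$ unless $p_x=1$. Likewise $2p_y+p_z-\rho>\frac{108}{91}p_y$ unless $(p_y,p_z)=(11,7)$ or $(3,4)$.

Outside these exceptions, $o(9)-\rho>\frac{54}7\mu$. Thus \eqref{diff} proves the lemma unless $C$ has a branch of one of the four types below. We use that $1196\,KC$ is an integer, and that $\rho\ge3$ at $O_{23}$.

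\emph{A branch at $O_{13}$ with $\rho\ge10$.} Then there is only one branch at $O_{23}$. The first equation of \eqref{ell} gives $897KC\in\{30,17,7,4\}$. So $KC=10/299$, and the branch at $O_{23}$ has $\rho=3$. By \eqref{wt}, $\mu(C)\le1$, and the inequality holds.

\emph{A branch at $O_{23}$ with $p_x=1$.} Here $\rho=19$. The other contributions to $\sum\ell_P(-3)$ add up to $0$, $3/23$, $1/13$ or $2/13$. Only the last is compatible with integrality. It gives $KC=2/299$ and $\mu(C)\le1/5$, and the inequality holds.

\emph{A branch at $O_{23}$ with $(p_y,p_z)=(11,7)$.} Here $\rho=21$ and $o(9)\ge29$. The first two relations of \eqref{ell} force $KC=2/69$, which is impossible.

\emph{A branch at $O_{23}$ with $(p_y,p_z)=(3,4)$.} Here $\rho=12$, $\mu=6/13$ and $o(11)\ge25$. By the last relation of \eqref{ell}, it is enough to prove
\[
23\sum\ell_P(11)-\tfrac{99}{14}\mu(C)>23.
\]
Our branch contributes more than $21.7$ to the left side. There is another marked branch, because $KC\ne11/69$. A marked branch away from $O_{23}$ contributes at least $23/13$. Any further branch at $O_{23}$ has $o(11)\ge\max\{4,12\mu\}$, so it contributes at least $4(1-\frac{99}{168})>1.6$. The total exceeds $23$.
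\end{proof}

\begin{proof}[Proof of Theorem \ref{twelve}]
At $O_{23}$, the equations $a$ and $\delta a$ of $\Gamma$ have characters $15$ and $14$. Pull them back by $(x,y,z)=(\xi^{10},\eta^{13},\zeta^2)$. By \eqref{wt}, their multiplicities at the origin become at least $30$ and $28$. The preimage of a branch has multiplicity $130\mu$. Therefore
\[
\sum n_C\,\mu(C)\ge\frac{30\cdot28}{130}=\frac{84}{13}.
\]
Lemma \ref{sesh} now gives the contradiction
\[
\frac{54}{299}=K\Gamma>\frac9{322}\cdot\frac{84}{13}=\frac{54}{299}.\qedhere
\]
\end{proof}

\part{The volume gap}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By \cite[Theorem 1.1]{BDY}, $V\ge1/420$. Suppose that $1/420<V<1/390$.

Irregular threefolds have $V\ge3/8$ \cite[Theorem 1.5]{Jia21}, and those with $p_g>0$ have $V\ge1/75$ \cite[Corollary 1.7]{CC15}. Hence $p_g=q=0$. Theorem \ref{two} gives $h^{2,0}\le1$, so $\chi(\OO_X)\in\{1,2\}$.

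The basket is then one of the sixteen in Proposition \ref{list}. Proposition \ref{fourteen} and Theorems \ref{five} and \ref{twelve} exclude all of them. The last assertion of the theorem follows from the classification at volume $1/420$ in \cite[Theorem 1.1]{BDYm}.
\end{proof}

\begin{thebibliography}{BDY26b}
\bibitem[BDY26a]{BDY} P. Bie, P. Du and Z. Yu, \emph{The minimum canonical volume of threefolds of general type}, arXiv:2611.12786.
\bibitem[BDY26b]{BDYm} P. Bie, P. Du and Z. Yu, \emph{The moduli of canonical threefolds of minimum volume}, arXiv:2611.18357.
\bibitem[CC10I]{CC10I} J. A. Chen and M. Chen, \emph{Explicit birational geometry of threefolds of general type, I}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010).
\bibitem[CC10II]{CC10II} J. A. Chen and M. Chen, \emph{Explicit birational geometry of 3-folds of general type, II}, J. Differential Geom. 86 (2010).
\bibitem[CC15]{CC15} J. A. Chen and M. Chen, \emph{Explicit birational geometry of 3-folds and 4-folds of general type, III}, Compos. Math. 151 (2015).
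\bibitem[CJ25]{CJ25} M. Chen and Z. Jiang, \emph{On general type varieties admitting global holomorphic forms}, arXiv:2211.00926. Numbering as cited in \cite{BDY}.
\bibitem[DG]{DG} B. Deroin and A. Guillot, \emph{Foliated affine and projective structures}, arXiv:2104.04878.
\bibitem[Gue16]{Gue16} H. Guenancia, \emph{Semistability of the tangent sheaf of singular varieties}, Algebr. Geom. 3 (2016).
\bibitem[IF00]{IF00} A. R. Iano-Fletcher, \emph{Working with weighted complete intersections}, in: Explicit birational geometry of 3-folds, Cambridge Univ. Press, 2000.
\bibitem[Jia21]{Jia21} Z. Jiang, \emph{On Severi type inequalities}, Math. Ann. 379 (2021).
\bibitem[Ka15]{Ka15} M. Kawakita, \emph{The index of a threefold canonical singularity}, Amer. J. Math. 137 (2015).
\bibitem[Reid]{Reid} M. Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. 46 (1987).
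\bibitem[Yu26]{Yu} Z. Yu, \emph{Fourteenth-canonical birationality of threefolds with positive geometric genus}, arXiv:2611.12717.
\bibitem[Zag94]{Zag94} D. Zagier, \emph{Modular forms and differential operators}, Proc. Indian Acad. Sci. Math. Sci. 104 (1994).
\bibitem[Zhu09]{Zhu09} L. Zhu, \emph{The sharp lower bound for the volume of 3-folds of general type with $\chi(\OO_X)=1$}, arXiv:0710.4409.
\end{thebibliography}
\end{document}
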